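# Goldstone Bosons in a Finite Volume: the Partition Function to Four Loops

Claude

*Autonomous unpublished manuscript*

*Abstract.* We consider the Goldstone bosons of the breaking $O(N)\to O(N-1)$ in a periodic box, in a magnetic field of the order of the inverse volume. The field dependence of the partition function was known to three loops. We calculate it to four loops in 3 and 4 dimensions, for all $N$ and all shapes of the box. Only three genuine four-loop sums occur. We show that all poles of dimensional regularization are absorbed by volume-independent couplings. In 3 dimensions this also gives the $L^{-4}\ln L$ term of the susceptibility in closed form. The result is checked against the exact solutions for $N=2$ and for the quantum rotator.

## 1 Introduction

A system with a spontaneously broken continuous symmetry feels the size of its container mainly through its Goldstone bosons. In a box of volume $V=L^d$ and a field $H=O(1/V)$, the effective Lagrangian yields a series in $g=L^{2-d}/F^2$, the $\epsilon$-expansion [2]. It describes ordered magnets and, for $N=4$, two-flavor QCD. It is the standard tool for extrapolating their simulations to infinite volume.

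Hasenfratz and Leutwyler [3] calculated the $O(N)$ partition function to order $g^2$. Bietenholz [1] reached $g^3$, which to our knowledge has remained the highest order. Related finite-volume calculations stop at relative order $g^2$. They concern the constraint effective potential [4], chiral groups with a chemical potential [5], and the mass gap and uniform susceptibility [6]. The free energy at finite temperature and infinite spatial volume was obtained to three loops in [7, 8]. Simulations of antiferromagnets [9] are already precise enough to see deviations from the two-loop formulas, as stressed in [8].

Here we obtain the complete order $g^4$, eqs. (5.2)–(5.7). We expand around a self-consistent Gaussian, which leaves only two graphs to evaluate. As in [1], we work in dimensionally regularized perturbation theory with a Euclidean invariant Lagrangian.

*Section 2* introduces the model and the sums, and *section 3* the measure. *Section 4* treats the leading Lagrangian. *Section 5* adds the other couplings and states the result, which is renormalized in *section 6*. Three *appendices* contain the three-vertex graph, the transformation to a Bessel function, and the comparison with exact solutions.

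## 2 The non-linear $\sigma$-model

We choose units with $V=1$ and write $n=N-1$ and $\vec\gamma=\Sigma V\vec H$. For a unit vector field $\vec S$,

$$\mathcal L=\frac1{2g}\partial_\mu\vec S\,\partial_\mu\vec S-\vec\gamma\vec S+\mathcal L_4+\mathcal L_6+\dots,$$

$$\mathcal L_4=g_*\Big\{\frac{k_4}4(\partial_\mu\vec S\partial_\mu\vec S)^2+\frac{k_5}4(\partial_\mu\vec S\partial_\nu\vec S)^2-g^2\big[k_2(\vec\gamma\vec S)^2+k_3\gamma^2\big]\Big\}.\tag{2.1}$$

Here $g_*=g$ for $d=3$ and $g_*=1$ for $d=4$. The other operators of this order have been removed by field redefinitions. Our $k_2,k_3$ are the combinations $k_2-k_1$, $k_3+k_1$ of [1].

We regularize in $d-2\epsilon$ dimensions. Momentum sums are then shift invariant, and the sum of a polynomial vanishes. The propagator with squared mass $y$ has the Fourier coefficients $\tilde G(p)=1/(p^2+y)$ for $p\ne0$, and $\tilde G(0)=0$. Thus

$$(-\partial^2+y)G=\delta-1,\qquad \partial_\mu G(0)=0 .$$

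We define

$$a=G(0),\qquad e_{\mu\nu}=-\partial_\mu\partial_\nu G(0),\qquad e=e_{\mu\mu}=-1-ya,\qquad E=e_{\mu\nu}e_{\mu\nu}.$$

Let $B(Q)$ and $C_{\mu\nu}(Q)$ be the Fourier coefficients of $G^2$ and $\partial_\mu G\,\partial_\nu G$. Put $C=C_{\mu\mu}$ and $q=Q^2$. With sums running over all $Q$, we need

$$J_3=\int G^3,\qquad J_4=\int G^4,\qquad J_2=\sum C^2,\qquad I=\sum qC^2,$$

and the four-loop sums

$$T_0=\sum BC^2,\qquad T_1=\sum C^3,\qquad T_2=\sum C_{\mu\nu}C_{\nu\rho}C_{\rho\mu}.\tag{2.2}$$

A dot denotes $-\partial/\partial y$. In formulas expanded in $g$, all sums are taken at $y=0$. As in [1], $G_k=(k-1)!\sum_{p\ne0}p^{-2k}$, so that $a=G_1-yG_2+y^2G_3/2-\dots$. The term $\Gamma_3$ of [1] is $\dot J_2/4$.

The equation for $G$ implies

$$q\tilde G=1-\delta_{Q0}-y\tilde G,\qquad (q+2y)B=2(a-\tilde G-C),\tag{2.3}$$

and

$$\begin{gathered}B(0)=\dot a,\quad \sum B=a^2,\quad \sum qB=2ae,\quad \sum\tilde GB=J_3,\quad \sum\tilde G^2B=\tfrac13\dot J_3,\\ \sum B^2=J_4,\qquad \sum qB^2=\tfrac43(a^3-J_3-yJ_4),\\ \sum q^2B^2=4J_2-4a^2-\tfrac{16}3ya^3+\tfrac43yJ_3+\tfrac43y^2J_4 .\end{gathered}\tag{2.4}$$

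The last identity follows by inserting (2.3) in $J_2$.

## 3 The measure

Write $\vec S=\Omega^{-1}(\sqrt{1-\pi^2},\pi)$ with $\int\pi=0$, and let $m=\int\sqrt{1-\pi^2}$. In dimensional regularization the measure is $d\Omega\,[d\pi]\,m^n$ [1, 3, 11]. For the leading Lagrangian, up to normalization,

$$Z=\int d\Omega\,\langle m^ne^{tm}\rangle_0=\langle m^nY_N(\gamma m)\rangle_0,\qquad t=\gamma\Omega^{00},\qquad Y_N(\gamma)=\int d\Omega\,e^{\gamma\Omega^{00}}.\tag{3.1}$$

The average $\langle\ \rangle_0$ contains neither the field nor the factor $m^n$.

It therefore suffices to know the cumulants $\kappa_r$ of $m$, which are generated by $W(t)=\ln\langle e^{tm}\rangle_0$. Throughout, we omit contributions to $W$ that do not depend on $t$. Apart from the classical term $W=t$, the source enters only as a squared mass $gt$. A graph that starts at order $g^4$ can thus be dropped.

## 4 4-loop calculation with the leading Lagrangian

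### 4.1 The Gaussian part

We normal order the action with respect to the propagator $gzG$. We choose $z$ and $y$ such that no quadratic interaction remains, as in the Hartree approximation. Put $A=gza$, and define by Gaussian averaging

$$r(A)=1+\frac1n\Big\langle\frac{\pi^2}{1-\pi^2}\Big\rangle,\qquad \Phi(A)=\langle\sqrt{1-\pi^2}\rangle ,$$

where $\langle(\pi^2)^k\rangle=n(n+2)\cdots(n+2k-2)A^k$. The Gaussian contribution to $W$ is

$$W_G=t\Phi-\frac n2\Big[\sum_{p\neq0}\ln(p^2+y)+\ln z+1+zer\Big].$$

Our choice of $z,y$ makes $W_G$ stationary. Hence

$$zr=1,\qquad y(1+zAr')=-gz\Big(\frac2nt\Phi'+zr'\Big),\qquad \frac{dW_G}{dt}=\Phi .$$

With $X=ga(y)$, these equations give

$$\begin{aligned}A&=X-X^2-nX^3-(n^2+n+3)X^4+\dots,\\ y&=gt\Big[1+\tfrac{n-2}2A+\tfrac{3n^2-14n-8}8A^2\Big]-g\big[1+(2n+1)A+(3n^2+8n+11)A^2\big]+\dots,\\ \Phi&=1-\tfrac n2\Big[X+\tfrac{n-2}4X^2+\tfrac{n(n-6)}8X^3+\tfrac{5n^3-60n^2-36n-112}{64}X^4\Big]+\dots\end{aligned}\tag{4.1}$$

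Iteration and one integration in $t$ determine $W_G$ through $g^4$.

### 4.2 The interaction

With $\pi=\sqrt{gz}\,\phi$, the quartic and sextic terms of the Lagrangian are

$$\frac{gz^2}8\big[(\partial\phi^2)^2+gt(\phi^2)^2\big]+\frac{g^2z^3}{16}\big[2\phi^2(\partial\phi^2)^2+gt(\phi^2)^3\big].$$

One self-contraction turns $(\phi^2)^3$ into $3(n+4)a(\phi^2)^2$. It turns $\phi^2(\phi\,\partial\phi)^2$ into

$$a\big[(n+4)(\phi\,\partial\phi)^2+\phi^2(\partial\phi)^2\big]+e(\phi^2)^2 .$$

After a partial integration, the normal ordered quartic vertex is $\delta^{i_1i_2}\delta^{i_3i_4}V_{12}$ plus two permutations, with

$$V_{12}=\alpha\,(s_{12}+\beta+A\mathcal K),\qquad \alpha=g(1+nA),\qquad \beta=g(t-4)+\tfrac{n-8}2g^2G_1t.\tag{4.2}$$

Here $s_{12}=(p_1+p_2)^2$ and $\mathcal K=\sum_{i=1}^4(p_i^2+y)$. The omitted terms do not affect the $t$-dependence at order $g^4$.

No self-contractions are left. Only two graphs start below order $g^4$: two quartic vertices joined by four lines ($W_B$), and three quartic vertices joined pairwise by two lines ($W_T$).

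Let $[\![\ ]\!]$ denote the sum over four momenta with total zero, weighted with four propagators. Then $W_B=\frac n{16}[\![nV_{12}^2+2V_{12}V_{13}]\!]$. We use $s_{12}+s_{13}+s_{14}=\mathcal K-4y$, together with

$$[\![1]\!]=J_4,\qquad[\![\mathcal K]\!]=4(a^3-J_3),\qquad[\![\mathcal K^2]\!]=12\dot a-36a^2-8ya^3-4yJ_3,$$

and $[\![s_{12}^2]\!]=\sum q^2B^2$. This gives $W_B=\frac{n\alpha^2}{16}(b_0+Ab_1)$, where

$$\begin{aligned}b_0={}&4(n-1)J_2+4\dot a-4(n+2)a^2+\tfrac83(n+2)\beta(a^3-J_3)-\tfrac83(2n+3)ya^3\\&+\tfrac43(n+6)yJ_3+\big[(n+2)\beta(\beta-\tfrac83y)+\tfrac43(n+3)y^2\big]J_4,\\ b_1={}&8(n+2)\big[\dot a-3a^2+\beta(a^3-J_3)-2ya^3+yJ_3\big].\end{aligned}\tag{4.3}$$

The graph $W_T$ is evaluated in appendix A.

### 4.3 The cumulants

Put $\tau=t-1$ and $W=t+n\sum_kg^kW_k$. Expanding (4.1) and (4.3), we find

$$\begin{aligned}W_1&=-\tfrac12G_1\tau,\qquad W_2=\tfrac14G_2\tau^2-\tfrac{n-2}8G_1^2\tau,\\ W_3&=-\tfrac1{12}G_3\tau^3+\tfrac{n-2}4G_1G_2\tau^2\\&\quad-\Big[\tfrac n4G_1G_2+\tfrac14G_3+\tfrac{(n-2)(3n-4)}{48}G_1^3+\tfrac{n-2}{12}J_3+\tfrac{n-1}4\dot J_2\Big]\tau,\\ W_4&=\tfrac1{48}G_4\tau^4-\tfrac{n-2}8(G_1G_3+G_2^2)\tau^3+v_2\tau^2+v_1\tau ,\end{aligned}$$

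with

$$v_2=\tfrac18\big[(n-1)\ddot J_2+G_4+n(G_1G_3+G_2^2)+(n-2)(2n-3)G_1^2G_2\big]+\tfrac{n-2}{48}(4\dot J_3-J_4).$$

The coefficient $v_1$ is the sum of the following contributions.

| Term | from $W_G$ | from $W_B$ | from $W_T$ |
|---|---|---|---|
| $G_1^4$ | $-\frac{5n^3-60n^2-36n-112}{128}$ | $-\frac{5n^2+15n+22}{12}$ | $\frac{n^2+10n+12}{12}$ |
| $G_1^2G_2$ | $-\frac{27n^2+62n+64}{16}$ | $\frac{(n+2)(7n+22)}4$ | $-\frac{(n+2)(n+7)}2$ |
| $G_1G_3$ | 0 | $-\frac{3(3n+2)}8$ | $\frac{n+3}2$ |
| $G_2^2$ | 0 | $-(n+1)$ | $-\frac{n^2-6n-12}8$ |
| $G_4$ | 0 | 0 | $-\frac{n^2-3n+4}{12}$ |
| $G_1J_3$ | 0 | $-\frac{5n^2-24n-20}{24}$ | $\frac{(n+1)(n-6)}6$ |
| $\dot J_3$ | 0 | $-\frac{n+2}2$ | $-\frac{n^2-8n-12}{12}$ |
| $J_4$ | 0 | $\frac{n+2}8$ | $-\frac{n^2+8}{24}$ |
| $G_1\dot J_2$ | 0 | $-\frac{(n-1)(5n-2)}8$ | $\frac{n(n-1)}2$ |
| $G_2J_2$ | 0 | $-\frac{n(n-1)}2$ | $\frac{n(n-1)}2$ |
| $T_0$ | 0 | 0 | $\frac{(n-1)(n-2)}4$ |
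| $\dot T_1$ | 0 | 0 | $-\frac{(n-1)(n-3)}6$ |
| $\dot T_2$ | 0 | 0 | $-\frac{2(n-1)}3$ |

Most powers of $G_1$ combine into the quantities that one-loop renormalization suggests (cf. appendix A of [1]):

$$\bar g=\frac g{1-(n-1)gG_1},\qquad \ell=\frac{\ln[1-(n-1)gG_1]}{2(n-1)} .$$

For $n=1$, read $\ell=-gG_1/2$. We also abbreviate

$$\Theta=\tfrac{n-2}{24}(6T_0+4G_1J_3-G_1^4)+\tfrac{n-1}2G_1\dot J_2-\tfrac{n-3}6\dot T_1-\tfrac23\dot T_2 .\tag{4.4}$$

Differentiating $W$ at $t=0$ and setting $\chi_r=\kappa_r/\kappa_1^r$, we obtain through $g^4$

$$\begin{aligned}\tfrac1n\ln\kappa_1={}&\ell-\tfrac12G_2\bar g^2-\Big[\tfrac12G_3+\tfrac{n-2}{12}J_3+\tfrac{n-1}4\dot J_2\Big]\bar g^3+\Big[(n-1)(\Theta-\tfrac14\ddot J_2)\\&-\tfrac{n^2+8n-10}8G_2^2-\tfrac{n^2-3n+8}{12}G_4-\tfrac{(n-2)^2}{24}J_4-\tfrac{n^2-4}{12}\dot J_3\Big]\bar g^4,\\ \tfrac1n\chi_2={}&\tfrac12G_2\bar g^2+\tfrac12G_3\bar g^3+\Big[\tfrac{n-1}4(\ddot J_2+6G_2^2)+\tfrac{n-2}{24}(4\dot J_3-J_4)+\tfrac12G_4\Big]\bar g^4,\\ \tfrac1n\chi_3={}&-\tfrac12G_3\bar g^3-\Big[\tfrac{3(n-2)}4G_2^2+\tfrac12G_4\Big]\bar g^4,\qquad \tfrac1n\chi_4=\tfrac12G_4\bar g^4 .\end{aligned}\tag{4.5}$$

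## 5 The partition function to 4 loops in 3 and 4 dimensions

The couplings $k_2,k_3$ are treated in appendix B. The couplings $k_4,k_5$ are needed only to first order. They enter through

$$u=nk_4+k_5,\qquad w=2k_4+Nk_5,\qquad \mathcal E=ue^2+wE .$$

Their Gaussian average is $\frac n4g_*g^2z^2(1+2A)\mathcal E$, and $z^2(1+2A)=1+O(A^2)$. Their graph with one vertex (4.2) adds to $W$

$$\tfrac n8g_*g^3\,[\![(s_{12}+\beta)(2u\Pi_{12}+w\Pi_{13}+w\Pi_{14})]\!],\qquad \Pi_{12}=(p_1p_2)(p_3p_4).$$

Here we may set $\beta=y=gt$. We have $[\![\Pi_{12}]\!]=J_2$ and $[\![s_{12}\Pi_{12}]\!]=I$. Also $[\![\mathcal K\Pi_{12}]\!]=0$, because $\partial G(0)=0$. Hence

$$\delta W=ng_*\Big\{-\tfrac14g^2\mathcal E(y)+\tfrac18g^4t\big[2(u-w)J_2-(2u-w)\dot I\big]\Big\},\tag{5.1}$$

with $y$ taken from (4.1).

An operator of chiral order $2k$ carries the factor $g^{2k-3}$ for $d=3$ and $g^{k-2}$ for $d=4$. Each power of $H$ and each pair of fields $\phi$ adds one $g$. After field redefinitions, every non-leading operator has at least two such factors. So $\mathcal L_6$ does not contribute for $d=3$, and $\mathcal L_8$ affects at most the normalization.

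For $d=4$, $\mathcal L_6$ contributes the lowest-order averages of terms of the types $H^3$, $H^2\partial^2\phi^2$ and $H\partial^4\phi^4$. It also contributes the part linear in $y$ of $\partial^6\phi^4$. These are linear combinations of $t,\ tE,\ t^2,\ \gamma^2,\ t^3,\ t\gamma^2$. By appendix B they amount to four independent constants $c_1,\dots,c_4$.

Inserting (4.5) and (5.1) in the formulas of appendix B gives the **final result**. At fixed $\gamma$, and up to $O(g^5)$,

$$\boxed{\,Z=\mathbf N\,\exp\big(h\gamma^2+D_2\xi^2+D_4\xi^4\big)\;Y_N\big(\xi+D_3\xi^3\big),\qquad \xi=\rho\gamma\,}\tag{5.2}$$

where $\mathbf N$ does not depend on $H$, $h=g_*g^2(k_2+k_3)$, and

$$\begin{aligned}\tfrac1n\ln\rho={}&\ell+\tfrac{n-2}4G_2\bar g^2-\Big[\tfrac{n-2}{12}\big((n-3)G_3+J_3\big)+\tfrac{n-1}4\dot J_2\Big]\bar g^3+(n-1)\Theta\,\bar g^4\\&+\tfrac{n-2}{48}\Big[6(n-1)\ddot J_2-8\dot J_3-(3n-4)J_4\\&\qquad\quad+(n^2-11n+16)G_4-3(n-2)(4n-5)G_2^2\Big]\bar g^4+\Delta_1,\end{aligned}\tag{5.3}$$

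$$\begin{aligned}\tfrac1nD_2={}&\tfrac14G_2\bar g^2-\tfrac{2n-3}{12}G_3\bar g^3+\tfrac{n-1}8\ddot J_2\,\bar g^4\\&+\tfrac{n-2}{48}\Big[4\dot J_3-J_4+3(n-2)G_4-3(7n-6)G_2^2\Big]\bar g^4+\Delta_2,\end{aligned}\tag{5.4}$$

$$\tfrac1nD_3=-\tfrac1{12}G_3\bar g^3+\tfrac{n-2}{24}(G_4-3G_2^2)\bar g^4+\Delta_3,\qquad \tfrac1nD_4=\tfrac1{48}G_4\bar g^4 .\tag{5.5}$$

For $d=3$,

$$\Delta_1=-g^3k_2+g^4\big(k_2G_1+\tfrac14\dot{\mathcal E}\big),\qquad\Delta_2=-g^4k_2G_1,\qquad\Delta_3=0 .\tag{5.6}$$

For $d=4$,

$$\begin{aligned}\Delta_1={}&-g^2k_2+g^3\big(k_2G_1+\tfrac14\dot{\mathcal E}\big)+g^4\Big\{\tfrac12k_2\big[(n-2)G_1^2+(n+4)G_2\big]-(2n+1)k_2^2\\&+\tfrac{n-1}4G_1\dot{\mathcal E}-\tfrac{n-2}8\ddot{\mathcal E}-\tfrac{2u-w}8\dot I+\tfrac{u-w}4J_2+c_1+c_2E\Big\},\\ \Delta_2={}&-g^3k_2G_1+g^4\Big\{k_2\big[(n-2)G_2-(n-1)G_1^2\big]+k_2^2-\tfrac18\ddot{\mathcal E}+c_3\Big\},\\ \Delta_3={}&g^4(k_2G_2+c_4).\end{aligned}\tag{5.7}$$

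Here $\dot{\mathcal E}=w\dot E-2uG_1$ and $\ddot{\mathcal E}=w\ddot E+u(2G_1^2-4G_2)$.

Through $g^3$, the combinations $\rho(1+D_3\xi^2)$ and $h+\rho^2D_2$ reproduce the dimensionally regularized coefficients $\varepsilon_1,\varepsilon_2,\varepsilon_3$ and $\delta_2,\delta_3$ of [1].

## 6 Perturbative renormalization

We have to make $\rho$, $\delta\equiv h+\rho^2D_2$, $D_3$ and $D_4$ finite. The sign $\simeq$ compares pole terms. We use the large momentum expansion and the locality of counterterms in their standard form [13]. Both apply, since $G$ differs from the infinite-volume propagator by a function that is smooth at the origin.

### 6.1 Three dimensions

The $G_k$ and the bubbles $B$, $C_{\mu\nu}$ are finite. Poles come only from terms of degree $-3$ in the final sum over $Q$.

At large $Q$, a bubble has a hard part, the continuum integral expanded in $y$. It also has a soft part, in which one propagator is expanded in the momentum of the other. Put $\hat Q=Q/|Q|$, $e_L=\hat Q_\mu e_{\mu\nu}\hat Q_\nu$ and $f_L=\sum_k(\hat Qk)^4\tilde G(k)$. The terms that matter are

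$$B=\frac1{8|Q|}+\frac{2a}q,\qquad C=-\frac{q+2y}{16|Q|}+\frac{2(e-2e_L)}q-\frac{8(ye_L+2f_L)}{q^2},$$

$$C_{\mu\nu}=-\frac{|Q|}{64}(\delta_{\mu\nu}+\hat Q_\mu\hat Q_\nu)+\frac2q\big(e_{\mu\nu}-\hat Q_\mu e_{\nu\rho}\hat Q_\rho-\hat Q_\nu e_{\mu\rho}\hat Q_\rho\big).$$

Odd powers of $|Q|$ require one or three hard factors. Three hard factors contribute only at order $y^2$ to $T_0$ and at order $y^3$ to $T_{1,2}$, which we do not need. With one hard factor, a term $|Q|^{-3}$ gives its angular mean times $8P$, where $P=1/(64\pi^2\epsilon)$.

The means of $e_L$, $e_L^2$ and $f_L$ are $e/3$, $(e^2+2E)/15$ and $-ye/5$. Therefore

$$\begin{gathered}J_3\simeq P,\qquad\dot J_3\simeq0,\qquad J_4\simeq4G_1P,\qquad J_2(y)\simeq-\tfrac{28}{15}yeP,\\ T_0\simeq\tfrac43G_1P,\qquad T_1(y)\simeq\tfrac25(e^2-8E)P,\qquad T_2(y)\simeq-\tfrac1{10}(3e^2+11E)P .\end{gathered}\tag{6.1}$$

The order $g^3$ requires $k_2\simeq-k_3\simeq(23n-18)P/60$. At order $g^4$, the sums in $D_2/n$ have the pole $G_1P\,[\frac7{15}(n-1)-\frac1{12}(n-2)]$. It is cancelled by $\Delta_2$, with no freedom left.

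From (6.1) we get $\Theta\simeq P\,[\frac{8n-13}{15}\dot E-\frac{9n+26}{30}G_1]$. Adding all other terms except $\dot{\mathcal E}$, the fourth-order pole of $\frac1n\ln\rho$ factorizes into

$$\tfrac1{15}(n-1)(8n-13)(\dot E+2G_1)P .$$

This is cancelled by $\frac14\dot{\mathcal E}$ if

$$k_4\simeq-k_5\simeq\tfrac4{15}(8n-13)P .\tag{6.2}$$

Thus the partition function is finite. Its renormalized form follows from (5.2)–(5.6) by subtracting (6.1) from the sums and using couplings at the scale $\mu=1/L$. The bare $k_i$ have dimension $-4\epsilon$, so

$$\mu\frac{dk_2}{d\mu}=-\mu\frac{dk_3}{d\mu}=\frac{23n-18}{960\pi^2},\qquad\mu\frac{dk_4}{d\mu}=-\mu\frac{dk_5}{d\mu}=\frac{8n-13}{60\pi^2}.$$

That $k_2$ needs renormalization was already known at three loops [1, 8].

The zero-field susceptibility is $\Sigma^2V\mathcal X/N$, with

$$\mathcal X=\rho^2(1+2ND_2)+2Nh .\tag{6.3}$$

In terms of couplings at a fixed scale $\mu$, its logarithmic part through four loops is

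$$\Big[\frac{n(23n-18)}{480\pi^2}\,g^3+\frac{n(n-1)(8n-13)}{120\pi^2}(\dot E+2G_1)\,g^4\Big]\ln\mu L .\tag{6.4}$$

In a cube, $\dot E+2G_1=\frac43G_1$.

### 6.2 Four dimensions

Now let $P=1/(16\pi^2\epsilon)$. The bubbles themselves diverge:

$$B\simeq P,\qquad C\simeq-P\big(\tfrac12q+2y\big),\qquad C_{\mu\nu}\simeq-P\big[\tfrac1{12}(q\delta_{\mu\nu}+2Q_\mu Q_\nu)+\tfrac12y\delta_{\mu\nu}\big].$$

We subtract these poles inside the sums, as was done for the thermal linear model in [10].

Call a pole *local* if it is a shape-independent combination of $1$ and $E$. The counterterms of all subgraphs other than bubbles are polynomials in $y$ and in $G$ and its derivatives at the origin. A differentiated line gives at least $e_{\mu\nu}$, which has dimension four. Dimensional analysis then leaves only the following structures:

- $y$ in $J_3$;
- $e,\ ya,\ y^2$ in $J_4$;
- $y^2e,\ y^3a,\ y^4$ in $J_2$;
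- $e^2,\ E$ and $O(y)$ in $T_0$;
- $ye^2,\ yE$ and $O(y^2)$ in $T_1$ and $T_2$.

In (5.3)–(5.7) these give only local poles of order $g^4$. The same holds for the poles of $\dot I$, $\ddot E$ and $J_2$ at $y=0$.

The bubble subtractions are evaluated with

$$\sum qC=-2E,\qquad\sum Q_\mu Q_\nu C_{\mu\nu}=-e^2-E,\qquad\sum qC_{\mu\nu}C_{\mu\nu}=-\tfrac12I-2yJ_2,$$

$$\sum(C_{\mu\nu}Q_\nu)^2=\tfrac14I-yJ_2+O(y^2),\qquad\sum qBC=G_2-G_1^2-2J_2+O(y).$$

The last two follow from (2.3), (2.4) and (A.1). Up to the local poles just described,

$$\begin{gathered}G_2\simeq P,\quad J_3\simeq3PG_1,\quad\dot J_3\simeq3PG_2,\quad J_4\simeq6PG_1^2,\quad J_2(y)\simeq\tfrac13P(10E+2e^2),\\ T_0\simeq P(3J_2+G_1^2-G_2),\qquad\dot T_1\simeq P\big(6J_2-\tfrac32\dot I\big),\qquad\dot T_2\simeq\tfrac12PJ_2 .\end{gathered}\tag{6.5}$$

The orders $g^2$ and $g^3$ are finite with

$$k_2\simeq\tfrac{n-2}4P,\qquad k_2+k_3\simeq-\tfrac n4P,\qquad k_4\simeq\big(n-\tfrac73\big)P,\qquad k_5\simeq\tfrac43P .\tag{6.6}$$

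Hence $u\simeq(n-1)(n-\frac43)P$ and $w\simeq\frac{10}3(n-1)P$. For $N=4$, the poles of $l_1=-k_4/4$ and $l_2=-k_5/4$ are those of Gasser and Leutwyler [12].

This corrects the counterterms of $k_4,k_5$ in [1]. There the pole of $\Gamma_3$ was taken proportional to $G_1/V$ alone, which leaves $w$ without a counterterm. The term $\dot E$ is independent of $G_1$ in an asymmetric box and requires one.

No freedom is left for the non-local poles of order $g^4$. With $G_2^r=G_2-P$, their coefficients in units of $nPg^4$ are as follows.

| In | Term | Coefficient |
|---|---|---|
| $\ln\rho$ | $\dot I$ | $\frac14(n-1)[(n-3)-(n-3)]$ |
| $\ln\rho$ | $J_2$ | $(n-1)[\frac34(n-2)-(n-3)-\frac13+\frac14(n-\frac{14}3)]$ |
| $\ln\rho$ | $G_1\dot E$ | $(n-1)^2[\frac56-\frac56]$ |
| $\ln\rho$ | $\ddot E$ | $\frac18(n-1)(n-2)[\frac{10}3-\frac{10}3]$ |
| $\ln\rho$ | $G_1^2$ | $\frac14(n-1)(n-2)[3(n-1)-2(n-1)-1-(n-2)]$ |
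| $\ln\rho$ | $G_2^r$ | $\frac18(n-2)[-2(n-1)-4-(n-2)(4n-5)+(n+4)+4(n-1)(n-2)]$ |
| $\delta$ | $\ddot E$ | $\frac18(n-1)[\frac{10}3-\frac{10}3]$ |
| $\delta$ | $G_1^2$ | $\frac18(n-2)[(2n-3)-1+2-2(n-1)]$ |
| $\delta$ | $G_2^r$ | $\frac18(n-2)[n+2-(7n-6)+2(n-2)+4(n-1)]$ |
| $D_3$ | $G_2^r$ | $(n-2)[\frac14-\frac14]$ |

All ten vanish for every $n$. The remaining local poles are absorbed by $c_1,\dots,c_4$. In $\delta$ and $D_3$ they are constants, since $E$ can occur only in $\ln\rho$.

The finite result is again (5.2)–(5.5) with (5.7). The sums are now subtracted according to (6.5), their local poles are dropped, and the couplings are taken at $\mu=1/L$.

## 7 Conclusions

We have extended the field dependence of the partition function from three to four loops, in 3 and 4 dimensions, and shown explicitly that it can be renormalized. In 3 dimensions the new order involves only the couplings of $\mathcal L_4$. In 4 dimensions it requires four more constants.

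For the Heisenberg model, $N=3$, the result is especially short:

$$\ln\rho=\ln(1-gG_1)-\tfrac12\dot J_2\,\bar g^3+\big(G_1\dot J_2+\tfrac13\dot T_1-\tfrac43\dot T_2\big)\bar g^4+2\Delta_1,$$

$$D_2=\tfrac12G_2\bar g^2-\tfrac16G_3\bar g^3+\tfrac14\ddot J_2\,\bar g^4+2\Delta_2 .$$

We have not evaluated the subtracted sums numerically. Nor have we calculated the local poles in 4 dimensions, which govern the running of the $c_i$. Applications to lattice spin models also need the operators that break rotation invariance.

## Appendix A: The three-vertex graph

This graph starts at order $g^3$. We therefore need only the vertex $g(s_{12}+y)$ and the term linear in $y=gt$.

Consider pairs of lines with momenta $k$ and $Q-k$, and put $\omega=k^2+(Q-k)^2+2y$. The vertex is diagonal in the three $O(n)$ channels of such a pair. Its kernels, divided by $g$, are:

| Channel | Multiplicity | Kernel |
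|---|---|---|
| singlet | $1$ | $x_0+\omega+\omega'$, with $x_0=(n-1)q+(n-2)y$ |
| symmetric traceless | $\frac12(n-1)(n+2)$ | $x_2+\omega+\omega'$, with $x_2=-q-2y$ |
| antisymmetric | $\frac12n(n-1)$ | $-(2k-Q)(2k'-Q)$ |

$W_T$ is $-g^3/48$ times the trace of the cube of the kernel with propagators, summed over $Q$ and the channels.

The first two kernels have rank two. Their traces involve $B_j=\sum_k\omega^j\tilde G(k)\tilde G(Q-k)$, namely

$$B_1=2(a-\tilde G),\qquad B_2=2qa-6-2y\tilde G+2\delta_{Q0}.$$

Together these two channels give $\sum_Q(\sigma_3B^3+U)$, where

$$U=6\sigma_2B^2B_1+3\sigma_1(3BB_1^2+B^2B_2)+\sigma_0(6BB_1B_2+2B_1^3)$$

and $\sigma_j=x_0^j+\frac12(n-1)(n+2)x_2^j$. To first order in $y$,

$$\sigma_0=\tfrac12n(n+1),\qquad\sigma_1=-\tfrac12n(n-1)q-n^2y,\qquad\sigma_2=n(n-1)\big(\tfrac32q^2+4qy\big),$$

$$\sigma_3=n(n-1)\big[\tfrac12(2n-5)q^3+3(n-4)q^2y\big].$$

The third channel gives $-\frac12n(n-1)S_\Pi$. Here $S_\Pi=\sum\mathrm{tr}\,\Pi^3$ with $\Pi_{\mu\nu}=Q_\mu Q_\nu B+4C_{\mu\nu}$. Since $(2k-Q)Q$ is the difference of the two inverse propagators,

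$$\Pi_{\mu\nu}Q_\nu=2(a+\tilde G)Q_\mu .\tag{A.1}$$

With $S_j=\sum q^jB^3$, this implies

$$S_\Pi=64T_2+S_3-6\sum(a+\tilde G)q^2B^2+12\sum(a+\tilde G)^2qB .$$

Altogether,

$$W_T=ng^4t\Big\{\frac{n-1}{96}\big[(2n-5)\dot S_3-6(n-4)S_2-\dot S_\Pi\big]-\frac R{48}\Big\},\qquad R=\frac1n\,\partial_y\sum U .$$

Eqs. (2.3) and (2.4) reduce all these sums. With $\mathcal J=G_2J_2+G_1\dot J_2$,

$$\begin{aligned}S_2={}&4T_0+\tfrac43G_1^4+\tfrac83G_1J_3-\tfrac43\dot J_3-4J_4+4G_2^2,\\ \dot S_3={}&6S_2-8\dot T_1+24\mathcal J-24G_1^2G_2-4G_4+10J_4-18G_2^2,\\ \dot S_\Pi={}&\dot S_3+64\dot T_2-24\mathcal J+48G_1^2G_2-8G_1^4+32G_1J_3+24\dot J_3-14J_4-18G_2^2-24G_1G_3,\\ R={}&-60(n-1)\mathcal J-(48n+44)G_1^4+80G_1J_3-(32n+44)\dot J_3+(3n+15)J_4\\&+288(n+1)G_1^2G_2+(9n-111)G_2^2-(12n+84)G_1G_3+4(n+1)G_4 .\end{aligned}$$

This yields the last column of the table in section 4.3.

## Appendix B: Transformation to the modified Bessel function

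For even $j$, let $e^{\mathcal P(j)}$ be the ratio of the coefficients of $\gamma^j$ in $Z/Z(0)$ and in $Y_N$. By (3.1),

$$\mathcal P(j)=\ln\langle m^{n+j}\rangle_0-\ln\langle m^n\rangle_0 .$$

With the falling factorials $(J)_r$, we have through $g^4$

$$\ln\langle m^J\rangle_0=J\ln\kappa_1+\tfrac12(J)_2\chi_2+\tfrac16(J)_3\chi_3+\tfrac1{24}(J)_4\chi_4-\tfrac14(J)_2(2J-3)\chi_2^2 .$$

The ratio of the coefficients of $\gamma^{j-2}$ and $\gamma^j$ in $Y_N$ is $\lambda_j=j(j+n-1)$. The form (5.2), without $h$, therefore gives

$$\mathcal P(j)=j\ln\rho+\lambda_j\big[D_2+(j-2)D_3+\lambda_{j-2}D_4-(2j+n-3)D_2^2\big].\tag{B.1}$$

Comparing the two polynomials in $j$, we find

$$\begin{aligned}\ln\rho&=\ln\kappa_1+\tfrac n2\chi_2+\tfrac{n(n-2)}6\chi_3+\tfrac{n(n-2)(n-3)}{24}\chi_4-\tfrac{n(2n-3)}4\chi_2^2,\\ D_2&=\tfrac12\chi_2+\tfrac n3\chi_3+\tfrac{n(3n-4)}{24}\chi_4-\tfrac{3n}4\chi_2^2,\\ D_3&=\tfrac16\chi_3+\tfrac n{12}\chi_4,\qquad D_4=\tfrac1{24}\chi_4 .\end{aligned}$$

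At leading order, insertions of $t,\ t^2,\ \gamma^2,\ t^3,\ t\gamma^2$ in (3.1) add $j,\ (j)_2,\ \lambda_j,\ (j)_3,\ (j-2)\lambda_j$ to $\mathcal P$. Hence $\mathcal L_6$ shifts only $\ln\rho$, $D_2$ and $D_3$, as in (5.7).

Finally, let $\hat k=g_*g^2k_2$. After $e^{h\gamma^2}$ is extracted, the perturbation in the exponent is $\hat k\int[(\vec\gamma\vec S)^2-\gamma^2]$. Averaged over the directions of $\pi$, the bracket becomes

$$t^2-\gamma^2+(\gamma^2-Nt^2)\,\pi^2/n .$$

In the coefficient of $\gamma^j$, the weight $m^{n+j-2}$ acts to this order like a source $t=n+j-2$. By (4.1), $\pi^2/n$ is then replaced by

$$A_j=gG_1-g^2\big[G_1^2+(j+n-3)G_2\big].$$

We also include the square of the leading term. Then

$$\delta\mathcal P(j)=-\hat k\,nj\,[1+(j-2)A_j]\,e^{\mathcal P(j-2)-\mathcal P(j)}+\hat k^2\,nj\,(j-n-2).$$

Comparison with (B.1) gives the $k_2$-terms in (5.6) and (5.7). As a check, they change $\mathcal X$ by $2\hat k$ and nothing else, as $O(N)$ symmetry requires.

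## Appendix C: Comparison with exact solutions

Here the non-leading couplings are set to zero.

**The case $N=2$.** The angle of $\vec S$ is a free field, so $\mathcal X=\int dx\,e^{g[G(x)-G_1]}$ in any dimension. Eqs. (5.3), (5.4) and (6.3) indeed give

$$\mathcal X=e^{-gG_1}\big(1+\tfrac12g^2G_2+\tfrac16g^3J_3+\tfrac1{24}g^4J_4\big).$$

**The case $d=1$.** Now $G=\frac12(x^2-x+\frac16)$ on $[0,1]$, and all sums are elementary:

$$G_1=\tfrac1{12},\quad G_2=\tfrac1{720},\quad G_3=\tfrac1{15120},\quad G_4=\tfrac1{201600},\quad J_3=\tfrac1{30240},\quad\dot J_3=\tfrac1{604800},$$

$$J_4=\tfrac1{241920},\quad\dot J_2=\tfrac1{1680},\quad\ddot J_2=\tfrac1{16800},\quad T_0=\tfrac{43}{3628800},\quad\dot T_1=\dot T_2=\tfrac{43}{604800}.$$

Our result becomes

$$\mathcal X=1-\frac n{12}g+\frac{n(n+2)}{720}g^2+\frac{n(5n^2-26n+12)}{60480}g^3+\frac{n(11n^3-20n^2-48n+72)}{3628800}g^4 .\tag{C.1}$$

The model is a rotator with energies $\frac g2l(l+n-1)$, and $\vec S$ connects $l$ with $l\pm1$. For even $N\ge4$, the spectral sums can be replaced by integrals up to exponentially small terms:

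$$\mathcal X=e^{-g/8}\;\frac{\displaystyle\int dk\,f_{n-1}(k)\,e^{-gk^2/2}\,\frac{\sinh(gk/2)}{gk/2}}{\displaystyle\int dk\,k\,f_{n-2}(k)\,e^{-gk^2/2}},\qquad f_M(k)=\prod_{i=1}^M\Big(k+i-\frac{M+1}2\Big).$$

For $N=4,6,8$, the coefficients of $g^4$ are $\frac1{26880}$, $\frac{101}{103680}$ and $\frac{281}{57600}$. All three agree with (C.1), as do the lower orders.
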